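\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\dgh}{\delta_{\mathcal{GH}}}
\newcommand{\dis}{\mathrm{dis}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\eps}{\varepsilon}
\newcommand{\htau}{\widehat{\tau}}
\newcommand{\alg}{{\sf GraphDP}}

\title{FPT-Algorithms for approximating the Gromov-Hausdorff distance between metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Gromov-Hausdorff distance measures the additive distortion needed to match two metric spaces. For metric trees, Farahbakhsh Touli and Wang approximated it within a constant factor by a fixed-parameter tractable (FPT) algorithm, whose parameter bounds the local branching of the trees. We give an FPT approximation algorithm for \emph{arbitrary metric graphs}. Its factor is an absolute constant and its running time is $2^{(\kappa\lambda)^{O(1)}}n^{O(1)}$. Here $\lambda$ is a local packing number and $\kappa$ is the coarse treewidth of one of the two inputs, both measured at the scale of the distance itself. In particular, the algorithm is FPT in treewidth plus local branching. We also show that treewidth is exactly the boundary of tractability. Unless $\mathrm{P}=\mathrm{NP}$, a minor-closed class of graphs has a constant-factor approximation that is FPT in local branching if and only if it has bounded treewidth.

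The algorithm for trees goes through the interleaving distance of merge trees, and its authors asked whether Reeb graphs can play the same role for graphs. We show that the two distances then agree up to a factor linear in the number of independent cycles, and that this is tight. Our algorithm therefore works with the metrics directly. It certifies all pairwise distances by a sparse family of tests, and it uses important cuts to locate the image of a separator from its distances.
\end{abstract}

\section{Introduction}

The \emph{Gromov-Hausdorff distance} $\dgh(X,Y)$ \cite{Gro} asks how well the points of two metric spaces can be paired, when a pairing is charged for the largest additive change that it makes to a distance.

We study this distance for \emph{metric graphs}. These are finite graphs whose edges are segments of given lengths, with the shortest path metric on all points of the segments. They model road networks, vascular systems and skeletons of shapes. Moreover, every compact geodesic space is a Gromov-Hausdorff limit of metric graphs \cite{BBI}.

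The problem is difficult already for trees. Approximating it within a factor smaller than $3$ is NP-hard \cite{AFN,Sch}, and the polynomial-time algorithm of Agarwal et al.\ \cite{AFN} has ratio $O(\sqrt n)$ for unit edge lengths. Farahbakhsh Touli and Wang \cite{TW} obtained the factor $14$ with an FPT algorithm. Their parameter, the \emph{metric-degree-bound}, is the largest sum of degrees in a ball of radius comparable to $\dgh(X,Y)$. Both algorithms reduce the problem to the interleaving distance between merge trees. The paper \cite{TW} ends by asking whether metric graphs are similarly related to Reeb graphs.

Cycles bring a new difficulty. In a rooted tree, the distance between two points is determined by their heights and the height of their lowest common ancestor. In a graph, a shortest path may rise and fall many times, and small errors accumulate along it. Bounded treewidth does not by itself remove this problem: a dynamic program that tests each bag separately may incur a new error in every bag.

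\vspace*{0.08in}\noindent{\bf New work.}
Our main result (Theorem \ref{thm:main}) is a deterministic algorithm that approximates the Gromov-Hausdorff distance between any two metric graphs within an absolute constant factor, in time $2^{(\kappa\lambda)^{O(1)}}n^{O(1)}$. The parameter $\lambda$ counts well-separated points in a ball. The parameter $\kappa$ is the number of balls needed to cover each bag in a tree decomposition of \emph{one} of the graphs. All radii are comparable to the distance being computed, so the graphs may have large treewidth and many vertices at finer scales. It follows that the algorithm is FPT in ordinary treewidth plus the metric-degree-bound (Corollary \ref{cor:tw}). To our knowledge, no constant-factor FPT approximation was known even for outerplanar metric graphs. Our factor is $168$, which we have not optimized; on trees, the factor of \cite{TW} is better.

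The restriction on treewidth is necessary. Every constant factor is NP-hard for planar graphs with unit edge lengths and degree at most $10$, even when the task is to recognize pairs at distance at most $3$ (Theorem \ref{thm:hard}). Together, the two results classify all minor-closed classes (Corollary \ref{cor:dichotomy}). We also answer the question of \cite{TW}. The interleaving distance of Reeb graphs determines the Gromov-Hausdorff distance up to a factor $\Theta(\beta+1)$ in the worst case, where $\beta$ is the first Betti number (Theorem \ref{thm:reeb}).

The algorithm has three ingredients. In Section \ref{sec:good} we replace correspondences by a single map that passes local tests and a sparse family of long-range tests. The long-range tests let us estimate any distance in nine steps, so errors do not accumulate. In Section \ref{sec:slow} we organize these tests so that a dynamic program needs to remember only $O(\sqrt{\log n})$ bags at a time. In Section \ref{sec:fast} we show that, once the image of one suitable point is known, each of these bags has only a bounded number of possible images. The last step is what makes the exponent of $n$ independent of the parameters.

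\vspace*{0.08in}\noindent{\bf More on related work.}
Constant-factor approximations are known for subsets of the line \cite{MVW} and of the plane \cite{Maj}, and FPT algorithms are known for ultrametric spaces \cite{MSW}. Schmiedl's algorithm for finite metric spaces \cite{Sch} has an additive error term. So does the algorithm of Breitung, Gervens and P\"orzgen \cite{BGP} for bijections between graphs of bounded pathlength. Kenyon, Rabani and Sinclair \cite{KRS} gave parameterized algorithms for bijections of small \emph{multiplicative} distortion onto bounded-degree trees. Such distortion can be tested on edges alone, which is false for additive distortion. For coarse treewidth, see \cite{NSS,Hic}.

Several of our tools have earlier sources. The use of a single map, and of levels through the critical heights of both inputs, comes from \cite{TW}. Shortcuttings of trees with few hops and small treewidth are due to Filtser and Le \cite{FL} and to Le et al.\ \cite{LMST}; we need a variant whose bags lie on root-to-leaf paths. Important cuts are due to Marx \cite{Marx}, with the bound we use coming from \cite{CLL}. Tree decompositions with connected sides are due to Fraigniaud and Nisse \cite{FN}. The algebraic first step of our hardness proof follows Arora et al.\ \cite{ABSS}.

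\section{Preliminaries}
\label{sec:prelim}

\paragraph{Metric graphs.}
A metric graph $X$ is given by a finite connected simple graph with at least one edge and with positive rational edge lengths. Its \emph{points} include the interior points of edges. We write $d$ for the shortest path metric and $\tw(X)$ for the treewidth of the underlying graph. Balls are closed. Throughout, $X$ and $Y$ are the input graphs and $n$ is the bit length of the input.

\paragraph{Gromov-Hausdorff distance.}
A \emph{correspondence} is a set $R\subseteq X\times Y$ that projects onto both factors. If $(x,y)\in R$, then $x$ and $y$ are \emph{partners}. We put
\[
\dis(R)=\sup_{(x,y),(x',y')\in R}|d(x,x')-d(y,y')|,\qquad
\delta^*=\dgh(X,Y)=\tfrac12\inf_R\dis(R).
\]
The distortion of a map is that of its graph. As in \cite{TW}, a number $A$ is a \emph{$c$-approximation} of $\delta^*$ if $A/c\le\delta^*\le cA$. The following lemma is proved in Appendix \ref{app:base}.

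\begin{lemma}\label{lem:base}
(i) If some correspondence has distortion at most $D$, where $D>0$, then some correspondence of distortion at most $21D$ contains a pair of vertices.

(ii) If all edge lengths are integers and $\delta^*<1/300$, then $\delta^*=0$.
\end{lemma}

\paragraph{Parameters.}
Let $r>0$. A set is \emph{$r$-separated} if its pairwise distances exceed $r$.
\begin{description}
\item[Parameter $\lambda_r$:] the largest size of an $r$-separated subset of a ball of radius $3r$ in $X$ or in $Y$, rounded up to $2$ if it is smaller.
\item[Parameter $\kappa_r$:] Let $\kappa_r(X)$ be the least $k$ such that some subdivision of $X$ into edges of length at most $r$ has a tree decomposition in which every bag is covered by $k$ balls of radius $r$. Put $\kappa_r=\min\{\kappa_r(X),\kappa_r(Y)\}$.
\item[Parameter $\htau_r$:] the metric-degree-bound of \cite{TW}, that is, the largest sum of the degrees of the vertices in a ball of radius $r$ in $X$ or in $Y$.
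\end{description}

\begin{claim}\label{claim:param}
Let $j\ge1$ be an integer. (i) An $r$-separated subset of a ball of radius $jr$ has at most $\lambda_r^{j+1}$ points. (ii) $\kappa_r(X)\le\tw(X)+2$. (iii) If $r\le js$, then $\lambda_r\le(\htau_s+2)^{O(j)}$.
\end{claim}

The proof is also in Appendix \ref{app:base}.

\paragraph{Reeb graphs and interleaving distance.}
For $p\in X$, the function $f=d(p,\cdot)$ has finite level sets, so its Reeb graph is $(X,f)$ itself. Let $g=d(q,\cdot)$ for some $q\in Y$. For an open interval $J=(s,t)$, write $J^\eps=(s-\eps,t+\eps)$. An \emph{$\eps$-interleaving} \cite{dSMP} consists of maps between sets of components
\[
\varphi_J:\pi_0(f^{-1}J)\to\pi_0(g^{-1}J^\eps),\qquad \psi_J:\pi_0(g^{-1}J)\to\pi_0(f^{-1}J^\eps).
\]
They must commute with inclusions of intervals, and $\psi_{J^\eps}\varphi_J$ and $\varphi_{J^\eps}\psi_J$ must be the maps induced by $J\subseteq J^{2\eps}$. The interleaving distance is the infimum of such $\eps$. Let $\mu$ be the infimum of the interleaving distance over all base points $p,q$.

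\begin{theorem}\label{thm:reeb}
If $X$ and $Y$ have first Betti number at most $\beta$, then
\[
\mu/3\le\dgh(X,Y)\le 6(\beta+1)\mu .
\]
For every $\beta\ge1$ there are outerplanar $X,Y$ with first Betti number $\beta$, with $\mu\le1$ and $\dgh(X,Y)\ge\beta$.
\end{theorem}

The proof is in Appendix \ref{app:reeb}. The left inequality is a stability statement of the kind proved in \cite{DSW}. The right one counts monotone pieces of paths, as in \cite{CHS,MOW}. The last sentence shows that computing $\mu$ would not give a constant factor, even for treewidth two. We do not use Reeb graphs again.

\section{A Characterization by Good Maps}
\label{sec:good}

In this section we fix vertices $p\in X$ and $q\in Y$, and a scale $r$. We rescale so that $r=1$ and write $\lambda=\lambda_1$. The \emph{height} of a point is its distance from $p$ or from $q$.

\paragraph{Tunnels.}
Edges can be exponentially long, so we first set aside the parts in which nothing happens. A height is \emph{critical} if it is the height of a vertex, or of a local maximum of the height function, in $X$ or in $Y$. An edge has at most one interior local maximum, so there are $O(n)$ critical heights.

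Let $M=2500$. A \emph{gap} is an interval $(h_0,h_1)$ between consecutive critical heights with $h_1-h_0>3M$. The points with height in a gap form disjoint open segments, which we call \emph{strands}. Each strand is mapped isometrically onto the gap by the height function. The part of a strand with heights in $[h_0+M,h_1-M]$ is a \emph{tunnel}.

A path between different strands must leave the gap. Hence distinct tunnels are at distance at least $2M$. Also, the lower end of one tunnel and the upper end of another over the same gap are at distance at least $h_1-h_0$, which is the tunnel length plus $2M$.

\paragraph{Net graphs.}
Let $X'$ be $X$ without the interiors of its tunnels. It is a union of $O(n^2)$ segments of length at most $3M$. We greedily compute a $1$-separated set $P\subseteq X'$ that contains $p$, such that every $x\in X'$ is within distance $2$ of a nearest point $\pi(x)\in P$. Then $|P|=O(n^2)$.

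The \emph{net graph} $G$ has vertex set $P$. It joins two points if their distance is at most $28$. It also joins $\pi(a)$ to $\pi(b)$ for each tunnel with ends $a,b$. Define $Y'$, $Q\ni q$, $\pi$ and the net graph $H$ in the same way from $Y$. We use \emph{hops} for the unweighted distance in $G$ or $H$, while $d$ always denotes the original metric.

\begin{lemma}\label{lem:net}
(i) $G$ has maximum degree $\lambda^{O(1)}$ and treewidth at most $\kappa_1(X)\lambda^{O(1)}$.

(ii) Any $x,x'\in P$ are joined by a \emph{shadow walk}. This is a sequence $x=x_0,\dots,x_m=x'$, with consecutive terms within one hop, such that for all $k\ge1$ and $0=i_0\le i_1\le\dots\le i_k=m$,
\[
\sum_{j=1}^k d(x_{i_{j-1}},x_{i_j})\le d(x,x')+4(k-1).
\]
In particular $G$ is connected. The corresponding statements hold for $H$.
\end{lemma}

A map $f:P\to Q$ is a \emph{$c$-isometry} if $f(p)=q$, its distortion is at most $c$, and every point of $Q$ is within distance $c$ of $f(P)$. For any map $f:P\to Q$, we call $x\in P$ a \emph{lift} of $y\in Q$ if $d(f(x),y)\le7$.

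\begin{lemma}\label{lem:iso}
(i) If some correspondence of distortion at most $1$ contains $(p,q)$, then there is a $7$-isometry.

(ii) If there is a $221$-isometry, then $\dgh(X,Y)\le336$.

(iii) Let $f$ be a $7$-isometry. Points within one hop in $G$ have images within three hops. If $y,y'$ are within one hop in $H$, then any lifts of $y$ and $y'$ are within three hops.
\end{lemma}

Both lemmas are proved in Appendix \ref{app:net}.

\paragraph{Good maps.}
Let $(T,\{B_\nu\})$ be a tree decomposition of $G$, and let $Z_\nu$ be the set of points within seven hops of $B_\nu$.

\begin{definition}[Shortcutting]
A \emph{shortcutting} of $T$ is a tree decomposition $(T',\{N_i\})$ of the tree $T$ with the following property. For any two nodes $\nu,\nu'$ there are nodes $\nu=\nu_0,\nu_1,\dots,\nu_9=\nu'$, in this order along the path between them and possibly with repetitions, such that any two consecutive ones lie in a common $N_i$.
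\end{definition}

Given a shortcutting, put $K_i=\{p\}\cup\bigcup_{\nu\in N_i}Z_\nu$.

\begin{definition}[Good map]
A map $f:P\to Q$ is \emph{good} if:
\begin{description}
\item[{\sf (P1)}] $f(p)=q$;
\item[{\sf (P2)}] whenever $x$ is a lift of $y$ and $y'$ is adjacent to $y$, some lift of $y'$ is within three hops of $x$;
\item[{\sf (P3)}] the restriction of $f$ to each $K_i$ has distortion at most $7$.
\end{description}
\end{definition}

The definition does not refer to any decomposition of $Y$. Condition {\sf (P2)} lets us lift walks from $H$ to $G$, as for a covering map. Since $p$ lies in every $K_i$, condition {\sf (P3)} forces this covering to have a single sheet. Shortest paths of both spaces can then be followed through the decomposition of $G$. This gives the main result of the section, which is proved in Appendix \ref{app:good}.

\begin{theorem}\label{thm:good}
Every $7$-isometry is good, and every good map is a $221$-isometry.
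\end{theorem}

\section{Decision Problem for Gromov-Hausdorff Distance}
\label{sec:decision}

An algorithm \emph{decides at scale $r$} if it answers ``yes'' whenever $\delta^*<r/42$ and ``no'' whenever $\delta^*>336r$. It may give either answer in between. We again rescale to $r=1$, and we write $\kappa=\kappa_1(X)$. Let $\Delta=\lambda^{O(1)}$, with $\Delta\ge2$, bound the degrees of $G$ and $H$.

\subsection{A Slower Algorithm}
\label{sec:slow}

A tree decomposition of width $O(\tw(G))$ can be found in time $2^{O(\tw(G))}n^{O(1)}$ \cite[Section 7.6]{CFK}. By Lemma \ref{lem:net}, its bags have size at most some $w=\kappa\lambda^{O(1)}$. Each edge of the decomposition tree has two \emph{sides}, namely the unions of the bags in the two subtrees. Their intersection is the \emph{adhesion} of the edge. The next two lemmas are proved in Appendix \ref{app:trees}.

\begin{lemma}[cf.\ \cite{FN}]\label{lem:conn}
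In polynomial time we can modify the decomposition so that it has at most $|P|$ nodes, its bags are nonempty and have size at most $w$, and both sides of every tree edge induce connected subgraphs of $G$.
\end{lemma}

\begin{lemma}\label{lem:short}
For a rooted tree with $N$ nodes, we can compute in polynomial time a shortcutting in which every $N_i$ has $O(1+\sqrt{\log N})$ nodes, all on one root-to-leaf path.
\end{lemma}

We root the decomposition $(T,\{B_\nu\})$ of Lemma \ref{lem:conn} at a bag containing $p$, and we apply Lemma \ref{lem:short} to $T$. For $x\in P$, the nodes $\nu$ with $x\in Z_\nu$ form a subtree of $T$, because they are the nodes whose bags meet a connected subgraph of $G$. For the same reason, the indices $i$ with $x\in K_i$ form a subtree of $T'$. Root $T'$ arbitrarily.

\begin{description}
\item[Algorithm \alg:] Perform the following steps for every pair of vertices $p\in X$, $q\in Y$.
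\item[Lists:] For each $i$, form a list $\mathcal L_i$ of maps $K_i\to Q$ that contains the restriction of every $7$-isometry.
\item[Tests:] Delete a map from $\mathcal L_i$ if it violates {\sf (P1)}, has distortion greater than $7$, or violates {\sf (P2)} at some $x\in B_\nu$ with $\nu\in N_i$. The last test involves only points of $Z_\nu$.
\item[Recursion:] Process $T'$ from the leaves up. Mark a remaining map in $\mathcal L_i$ if, for each child $i'$, it agrees on $K_i\cap K_{i'}$ with some marked map in $\mathcal L_{i'}$.
\item[Output:] Answer ``yes'' if and only if, for some $p,q$, a map at the root is marked.
\end{description}

\begin{theorem}\label{thm:slow}
Algorithm \alg{} decides at scale $1$. If each $\mathcal L_i$ consists of all maps $K_i\to Q$, it runs in time $2^{\kappa\lambda^{O(1)}\log^{3/2}n}$.
\end{theorem}

\begin{proof}
If $\delta^*<1/42$, then Lemmas \ref{lem:base}(i) and \ref{lem:iso}(i) give a $7$-isometry for some $p,q$. It is good, so all its restrictions pass the tests and are marked.

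Conversely, suppose a map at the root is marked. Choose compatible marked maps from the root down. They define a single map $P\to Q$, since each point lies in a connected family of sets $K_i$. This map is good. Theorem \ref{thm:good} and Lemma \ref{lem:iso}(ii) give $\delta^*\le336$.

Once the lists are formed, the time is polynomial in $n$ and in their lengths. Finally, $|K_i|\le w\Delta^{O(1)}\sqrt{\log n}$ and $|Q|=O(n^2)$.
\end{proof}

\subsection{A Faster Algorithm}
\label{sec:fast}

A bag with $w$ points has $|Q|^w$ possible images, and its points may be far apart. However, $f$ must carry a separator to a coarse separator with nearly the same mutual distances. If both sides are connected, this leaves few possibilities.

\begin{lemma}\label{lem:sep}
Let $P=A\cup B$, where $G[A]$ and $G[B]$ are connected and no edge joins $A\setminus B$ to $B\setminus A$. Suppose that $S=A\cap B$ has at most $w$ points. Let $a\in A$, $b\in B$ and $y_a,y_b\in Q$. In time $2^{(w\Delta)^{O(1)}}n^{O(1)}$ we can list $2^{(w\Delta)^{O(1)}}$ maps $S\to Q$ that include $f|_S$ for every $7$-isometry $f$ with $f(a)=y_a$ and $f(b)=y_b$.
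\end{lemma}

\begin{lemma}\label{lem:bag}
There is $F=2^{(w\Delta)^{O(1)}}$ with the following property. Let $v$ lie in the bag of $\nu$ or of a descendant of $\nu$, and let $y\in Q$. In time $Fn^{O(1)}$ we can list at most $F$ maps $Z_\nu\to Q$ that include $f|_{Z_\nu}$ for every $7$-isometry $f$ with $f(v)=y$.
\end{lemma}

These two lemmas are the main technical step. Their proofs are in Appendix \ref{app:sep}.

\begin{theorem}\label{thm:fast}
Algorithm \alg{} can be implemented in time $2^{(\kappa\lambda)^{O(1)}}n^{O(1)}$.
\end{theorem}

\begin{proof}
The nodes of $N_i$ lie on one root-to-leaf path. Choose a point $v$ in the bag of the lowest of them. For each of the $|Q|$ possible values of $f(v)$, apply Lemma \ref{lem:bag} to every $\nu\in N_i$. Let $\mathcal L_i$ consist of all consistent combinations of the resulting maps, extended by $p\mapsto q$. With logarithms in base $2$, there is an absolute constant $C$ such that
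\[
|\mathcal L_i|\le|Q|\,F^{C\sqrt{\log n}}\le|Q|\cdot2^{\log n+C^2\log^2F}=2^{(w\Delta)^{O(1)}}n^{O(1)} .
\]
The lists are computed within the same bound, and $w\Delta=\kappa\lambda^{O(1)}$.
\end{proof}

\section{Algorithm and Hardness for Gromov-Hausdorff Distance}
\label{sec:opt}

\subsection{FPT-Algorithm for Metric Graphs}

The parameters $\kappa_r$ and $\lambda_r$ need not be monotone in $r$, and they may be large at scales far from $\delta^*$. We therefore run all scales at once.

\begin{theorem}\label{thm:main}
Let $X,Y$ be metric graphs and $\delta^*=\dgh(X,Y)$. If $\delta^*>0$, let $\kappa$ and $\lambda$ be the largest values of $\kappa_r$ and $\lambda_r$ for $\delta^*/672\le r\le84\delta^*$. If $\delta^*=0$, let $\kappa=\min\{\tw(X),\tw(Y)\}$ and $\lambda=\htau_0+1$. A deterministic algorithm, which is not given $\kappa$ or $\lambda$, computes a $168$-approximation of $\delta^*$ in time
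\[
2^{(\kappa\lambda)^{O(1)}}\,n^{O(1)} .
\]
\end{theorem}

\begin{proof}
Clear denominators, so that all edge lengths are integers. Consider the powers of two from $r_0=2^{-17}$ up to the first that exceeds $42$ times the total length of the graphs. There are polynomially many of them. For each such $r$, run the algorithm of Theorem \ref{thm:fast} at scale $r$ on both $(X,Y)$ and $(Y,X)$, and record the first answer returned. Interleave all these computations step by step.

If scale $r_0$ answers ``yes'', then $\delta^*\le336r_0<1/300$. So $\delta^*=0$ by Lemma \ref{lem:base}(ii), and we output $0$. If some scale $r$ answers ``yes'' and scale $r/2$ answers ``no'', then $r/84\le\delta^*\le336r$. We output $2r$, which is a $168$-approximation.

Suppose $\delta^*>0$. The smallest scale answers ``no'' and the largest answers ``yes'', so such an $r$ exists. Both $r/2$ and $r$ lie in $[\delta^*/672,84\delta^*]$, which gives the time bound. If $\delta^*=0$, then scale $r_0$ answers ``yes''. A ball of radius $r_0$ contains at most one vertex, so $\htau_{r_0}=\htau_0$, and Claim \ref{claim:param} gives the time bound.
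\end{proof}

Claim \ref{claim:param}(ii) and (iii) now give the following.

\begin{corollary}\label{cor:tw}
If one of $X,Y$ has treewidth at most $k$, and $\htau=\htau_{\delta^*}$, then $\dgh(X,Y)$ can be $168$-approximated in time $2^{(k(\htau+2))^{O(1)}}n^{O(1)}$.
\end{corollary}

\subsection{Treewidth Is Necessary}

The next theorem is proved in Appendix \ref{app:hard}. The reduction attaches rows of pendant paths to a grid. A correspondence can slide each row by an integer amount, and these amounts are forced to solve a linear system.

\begin{theorem}\label{thm:hard}
For every constant $\Gamma>6$, it is NP-hard to distinguish $\dgh(X,Y)\le3$ from $\dgh(X,Y)\ge\Gamma/2$, for planar graphs $X,Y$ with unit edge lengths and maximum degree at most $10$.
\end{theorem}

\begin{corollary}\label{cor:dichotomy}
Let $\mathcal C$ be a minor-closed class of graphs, and consider metric graphs whose underlying graphs lie in $\mathcal C$. If $\mathcal C$ has bounded treewidth, then $\dgh$ has a constant-factor approximation that is FPT in $\htau=\htau_{\delta^*}$. Otherwise, unless $\mathrm P=\mathrm{NP}$, no constant-factor approximation runs in time $\Phi(\htau)n^{\Phi(\htau)}$, for any function $\Phi$.
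\end{corollary}

\begin{proof}
The first statement follows from Corollary \ref{cor:tw}. A minor-closed class of unbounded treewidth contains every planar graph \cite{RS}. Suppose it has a $c$-approximation with the stated running time, and take $\Gamma>6c^2$ in Theorem \ref{thm:hard}. When $\delta^*\le3$, the parameter $\htau\le\htau_3$ is bounded by an absolute constant. On these instances the algorithm stops within a fixed polynomial time and outputs at most $3c$. On the other instances it either exceeds this time or outputs more than $3c$. So it distinguishes the two cases.
\end{proof}

\section{Concluding Remarks}

Constant-factor FPT approximation of the Gromov-Hausdorff distance extends from trees to metric graphs of bounded treewidth. Within minor-closed classes it extends no further. The algorithm needs a decomposition of only one input, and only at the scale of the distance.

We do not know the best factor achievable with these parameters. We also do not know whether the dependence on treewidth can be reduced to $2^{O(k)}$ for fixed $\htau$; Theorem \ref{thm:slow} comes within a factor $\log^{3/2}n$ of this in the exponent. Finally, our proofs use shortest paths throughout. An analogue for finite metric spaces that are far from geodesic would need a different notion of separator.

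\begin{thebibliography}{99}\small
\bibitem{AFN} P. K. Agarwal, K. Fox, A. Nath, A. Sidiropoulos, and Y. Wang. Computing the Gromov-Hausdorff distance for metric trees. \emph{ACM Trans. Algorithms}, 14(2), 2018.
\bibitem{ABSS} S. Arora, L. Babai, J. Stern, and Z. Sweedyk. The hardness of approximate optima in lattices, codes, and systems of linear equations. \emph{J. Comput. Syst. Sci.}, 54(2), 1997.
\bibitem{ALMSS} S. Arora, C. Lund, R. Motwani, M. Sudan, and M. Szegedy. Proof verification and the hardness of approximation problems. \emph{J. ACM}, 45(3), 1998.
\bibitem{BGP} J. Breitung, T. Gervens, and J. P\"orzgen. Graph distortion distances, Gromov-Hausdorff and the hardness of Gromov-Wasserstein. arXiv:2610.16926, 2026.
\bibitem{BBI} D. Burago, Y. Burago, and S. Ivanov. \emph{A Course in Metric Geometry}. AMS, 2001.
\bibitem{CHS} F. Chazal, R. Huang, and J. Sun. Gromov-Hausdorff approximation of filamentary structures using Reeb-type graphs. \emph{Discrete Comput. Geom.}, 53(3), 2015.
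\bibitem{CLL} J. Chen, Y. Liu, and S. Lu. An improved parameterized algorithm for the minimum node multiway cut problem. \emph{Algorithmica}, 55(1), 2009.
\bibitem{CFK} M. Cygan, F. V. Fomin, \L. Kowalik, D. Lokshtanov, D. Marx, M. Pilipczuk, M. Pilipczuk, and S. Saurabh. \emph{Parameterized Algorithms}. Springer, 2015.
\bibitem{dSMP} V. de Silva, E. Munch, and A. Patel. Categorified Reeb graphs. \emph{Discrete Comput. Geom.}, 55(4), 2016.
\bibitem{DSW} T. K. Dey, D. Shi, and Y. Wang. Comparing graphs via persistence distortion. In \emph{SoCG}, 2015.
\bibitem{TW} E. Farahbakhsh Touli and Y. Wang. FPT-algorithms for computing Gromov-Hausdorff and interleaving distances between trees. In \emph{ESA}, 2019. arXiv:1811.02425.
\bibitem{FL} A. Filtser and H. Le. Low treewidth embeddings of planar and minor-free metrics. In \emph{FOCS}, 2022.
\bibitem{FN} P. Fraigniaud and N. Nisse. Connected treewidth and connected graph searching. In \emph{LATIN}, 2006.
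\bibitem{Gro} M. Gromov. \emph{Metric Structures for Riemannian and Non-Riemannian Spaces}. Birkh\"auser, 1999.
\bibitem{Hic} R. Hickingbotham. Graphs that are quasi-isometric to graphs with bounded treewidth. arXiv:2501.10840, 2025.
\bibitem{KRS} C. Kenyon, Y. Rabani, and A. Sinclair. Low distortion maps between point sets. \emph{SIAM J. Comput.}, 39(4), 2009.
\bibitem{LMST} H. Le, L. Milenkovi\'c, S. Solomon, and C. Than. Tree-like shortcuttings of trees. arXiv:2510.14918, 2025.
\bibitem{Maj} S. Majhi. A constant-factor approximation of the Gromov-Hausdorff distance in the plane. arXiv:2606.17051, 2026.
\bibitem{MVW} S. Majhi, J. Vitter, and C. Wenk. Approximating Gromov-Hausdorff distance in Euclidean space. \emph{Comput. Geom.}, 116, 2024.
\bibitem{Marx} D. Marx. Parameterized graph separation problems. \emph{Theoret. Comput. Sci.}, 351(3), 2006.
\bibitem{MOW} F. M\'emoli, O. B. Okutan, and Q. Wang. Metric graph approximations of geodesic spaces. arXiv:1809.05566.
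\bibitem{MSW} F. M\'emoli, Z. Smith, and Z. Wan. The Gromov-Hausdorff distance between ultrametric spaces: its structure and computation. \emph{J. Comput. Geom.}, 14(1), 2023.
\bibitem{NSS} T. Nguyen, A. Scott, and P. Seymour. Asymptotic structure. I. Coarse tree-width. arXiv:2501.09839, 2025.
\bibitem{Raz} R. Raz. A parallel repetition theorem. \emph{SIAM J. Comput.}, 27(3), 1998.
\bibitem{RS} N. Robertson and P. D. Seymour. Graph minors. V. Excluding a planar graph. \emph{J. Combin. Theory Ser. B}, 41(1), 1986.
\bibitem{Sch} F. Schmiedl. Computational aspects of the Gromov-Hausdorff distance and its application in non-rigid shape matching. \emph{Discrete Comput. Geom.}, 57(4), 2017.
\end{thebibliography}

\appendix

\section{Proofs of Lemma \ref{lem:base} and Claim \ref{claim:param}}
\label{app:base}

\paragraph{Part (i) of Lemma \ref{lem:base}.}
Rescale so that $D=1$, and let $\dis(R)\le1$. Call a point \emph{plain} if its distance from every vertex exceeds $10$. The ball of radius $5$ about a plain point is a segment isometric to $[-5,5]$. Call an edge \emph{long} if it contains a plain point.

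If $R$ contains a pair of non-plain points, add to $R$ the pair of their nearest vertices. The distortion becomes at most $21$, and we are done. So assume that every partner of a non-plain point is plain. Then both graphs have long edges. We show that both are close to circles.

\smallskip\noindent\emph{(Claim-1) Some long edge of $X$ lies on a cycle.}
Suppose all long edges are bridges. Contracting the other edges gives a tree. A leaf of this tree corresponds to a component $K$ of the set of non-plain points that has a single boundary point $u$, lying on a long edge $e$.

The set $K$ is connected and all its partners are plain. Plain points on different edges are more than $20$ apart, so these partners lie on one edge of $Y$. Let $[s,t]$ be the smallest closed subsegment of that edge containing them. The points $s-3$ and $t+3$ lie on the same edge, at least $7$ from its ends, so their distance is at least $6$. Their partners lie outside $K$ but within distance $4$ of $K$. Hence both lie on the part of $e$ of length $4$ beyond $u$. This contradicts $\dis(R)\le1$.

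\smallskip
Let $C_X$ consist of such a long edge $e$ and a shortest path between its ends in $X-e$. Consider a path between two points of $C_X$. Each of its parts in $X-e$ can be replaced by a subpath of the chosen shortest path. So $C_X$ is an isometrically embedded circle, of length more than $20$.

\smallskip\noindent\emph{(Claim-2) Every point of $X$ is within distance $2$ of $C_X$.}
Otherwise there are $z\in X$ and $c\in C_X$ with $d(z,C_X)=d(z,c)=2$. The point $c$ is not plain, so it has a plain partner. Identify the ball of radius $5$ about this partner with $[-5,5]$.

Consider the arc of $C_X$ of length $8$ centered at $c$. All its partners lie in $[-5,5]$. Partners of its two ends have absolute value at least $3$ and mutual distance at least $7$, so they have opposite signs. A partner $z'$ of $z$ lies in $[-3,3]$, and hence between them. Traverse the arc in steps of length $1/2$. The partners move by at most $3/2$ in each step, so one of them is within $3/4$ of $z'$. This gives $d(z,C_X)\le7/4$, a contradiction.

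\smallskip
Define $C_Y$ in the same way. Each circle has diameter at most that of its graph, and smaller by at most $4$. So the diameters of the circles differ by at most $5$. Let $\theta:C_X\to C_Y$ be a constant-speed bijection that takes a vertex to a vertex. Its distortion is at most $5$. Pair $x$ with $y$ if $d(x,c)\le2$ and $d(y,\theta(c))\le2$ for some $c\in C_X$. This is a correspondence of distortion at most $13$ that contains a pair of vertices.

\paragraph{Part (ii) of Lemma \ref{lem:base}.}
By (i), some correspondence $R$ of distortion at most $D=21/150$ contains a pair of vertices $(p,q)$. Subdivide both graphs into edges of length $1/2$. On each new edge, the distance from $p$ or $q$ varies monotonically between two consecutive multiples of $1/2$. So every partner of a subdivision vertex is within $D$ of a subdivision vertex.

Pair two subdivision vertices $x,y$ if $d(x,x_1)+d(y,y_1)\le D$ for some $(x_1,y_1)\in R$. This is a correspondence between the vertex sets, of distortion at most $3D<1/2$. All distances involved are multiples of $1/2$, so it is a distance-preserving bijection. It is therefore an isomorphism of the subdivided graphs, and $X$ and $Y$ are isometric. \qed

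\paragraph{Proof of Claim \ref{claim:param}.}
(i) A ball of radius $3r$ is covered by $\lambda_r$ balls of radius $r$. The space is geodesic, so a cover of a ball of radius $t$ by balls of radius $r$ gives a cover of the concentric ball of radius $t+2r$ by as many balls of radius $3r$. By induction, a ball of radius $(2j+1)r$ is covered by $\lambda_r^j$ balls of radius $r$. Each of them contains at most $\lambda_r$ points of an $r$-separated set.

(ii) Subdividing an edge requires only new bags of size three.

(iii) A ball of radius $s$ is covered by at most $\htau_s+2$ segments of length at most $s$: two at its center, and one for each edge at each of its vertices. Applied with radius $3r$, this gives $\lambda_r\le3(\htau_{3r}+2)$. It also shows that a ball of radius $s$ is covered by $\htau_s+2$ balls of radius $s/2$. The induction in (i) then gives $\htau_{3js}\le(\htau_s+2)^{O(j)}$. \qed

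\section{Proof of Theorem \ref{thm:reeb}}
\label{app:reeb}

\paragraph{The left inequality.}
Let $\dis(R)\le D$, choose $(p,q)\in R$, and let $\eps>3D/2$. Suppose $d(x,x')\le\eta$. A shortest path between partners of $x$ and $x'$ has length at most $D+\eta$. So each of its points has height within $3D/2+\eta/2$ of $f(x)$ or $f(x')$.

Taking $\eta$ small, we see that all partners of a component of $f^{-1}J$ lie in one component of $g^{-1}J^\eps$. This defines $\varphi_J$, and $\psi_J$ is defined symmetrically. They form an $\eps$-interleaving, since every point is a partner of its partners. Hence $\mu\le3\delta^*$.

\paragraph{The right inequality.}
Take an $\eps$-interleaving and $\eta>0$. Write $[x]$ for the component containing $x$. Let $J_x$ and $J_y$ be the open intervals of radius $\eta$ about $f(x)$ and $g(y)$. Pair $x$ with $y$ if $y\in\varphi_{J_x}[x]$ or $x\in\psi_{J_y}[y]$.

In the second case, $f(x)\in J_y^\eps$ and $y\in\varphi_{J_y^\eps}[x]$. So in both cases $y\in\varphi_J[x]$ for every $J$ that contains the open interval of radius $2\eps+2\eta$ about $f(x)$.

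Let $(x,y)$ and $(x',y')$ be two pairs. Take points $x=x_0,\dots,x_m=x'$ in order on a shortest path, at most $\eta$ apart, with partners $y=y_0,\dots,y_m=y'$. Use the interval $J$ of radius $2\eps+3\eta$ about $f(x_i)$. It shows that $y_i$ and $y_{i+1}$ are joined by a path whose heights are within $\eps'=3\eps+3\eta$ of $f(x_i)$. Concatenate these paths and erase loops. We get a simple path $\sigma$ from $y$ to $y'$. Its points carry indices $i$, nondecreasing along $\sigma$, such that $|g-f(x_i)|\le\eps'$.

Subdivide $Y$ at $q$ and at the local maxima of $g$. Every vertex other than $q$ has a downward edge. Counting edges shows that at most $\beta$ vertices have two or more. Thus $g$ has at most $\beta$ local maxima in the interior of $\sigma$, and $\sigma$ has at most $2\beta+2$ monotone pieces.

A piece whose ends carry the indices $i\le i'$ has length at most $|f(x_i)-f(x_{i'})|+2\eps'\le d(x_i,x_{i'})+2\eps'$. Summing gives $d(y,y')\le d(x,x')+4(\beta+1)\eps'$. By symmetry, the distortion is at most $12(\beta+1)(\eps+\eta)$. Now let $\eta\to0$.

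\paragraph{Tightness.}
Join a vertex $p$ to every vertex of a path $v_0,\dots,v_\beta$ by an edge of length $2\beta$. Attach pendant edges of length $10\beta$ at $v_0$ and $v_\beta$. Give the edges $v_iv_{i+1}$ length $2$ in $X$ and length $4$ in $Y$. These graphs are outerplanar and have first Betti number $\beta$.

The edgewise linear homeomorphism changes $d(p,\cdot)$ by at most $1$, so $\mu\le1$. The diameters are $22\beta$ and $24\beta$, so $\dgh(X,Y)\ge\beta$. \qed

\section{Proofs of Lemmas \ref{lem:net} and \ref{lem:iso}}
\label{app:net}

\paragraph{Proof of Lemma \ref{lem:net}.}
(i) The degree bound follows from Claim \ref{claim:param}(i), since a point of $P$ is within distance $2$ of at most one tunnel end.

Take a subdivision and a tree decomposition that realize $\kappa_1(X)$. For $x\in P$, let $X_x$ be the ball of radius $28$ about $x$, together with the tunnel that has an end $a$ with $\pi(a)=x$, if there is one. These sets are connected, and they intersect for adjacent points. Let $V_x$ be the set of ends of the subdivision edges that meet $X_x$. Replace each bag by the set of all $x$ such that $V_x$ meets it. This is a tree decomposition of $G$.

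If $x$ is in a new bag, then $X_x$ comes within distance $2$ of one of the $\kappa_1(X)$ centers of the balls covering the old bag. For one center, at most $\lambda^{O(1)}$ points of $P$ are within distance $30$, and at most one tunnel is within distance $2$. So the new bags have size at most $\kappa_1(X)\lambda^{O(1)}$.

(ii) A shortest path from $x$ to $x'$ traverses completely every tunnel that it enters. Choose points $x=z_0,\dots,z_m=x'$ of $X'$ in order along it, such that consecutive points are within distance $1$ or are the two ends of a tunnel. Put $x_i=\pi(z_i)$. Consecutive terms are within one hop. Each intermediate index adds at most $4$ to the sum. \qed

\paragraph{Part (i) of Lemma \ref{lem:iso}.}
Partners have heights that differ by at most $1$. So every partner of a point of $X'$ is within distance $1$ of $Y'$, and within distance $3$ of $Q$. The symmetric statement also holds. Choose $f(x)\in Q$ within distance $3$ of a partner of $x$, with $f(p)=q$. The distortion of $f$ is at most $7$. Given $y\in Q$, take $x\in P$ within distance $3$ of a partner of $y$. Then $d(f(x),y)\le3+1+3$.

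\paragraph{Matching the tunnels.}
Let $f$ be a $c$-isometry with $7\le c\le221$, so that $M\ge10c$. We claim that there is a bijection between the tunnels of $X$ and those of $Y$, preserving gaps, such that corresponding ends $a,a'$ satisfy
\begin{equation}\label{eq:ends}
d(f(\pi(a)),a')\le c+2 .
\end{equation}
The map $f$ changes heights by at most $c$. Let $a,b$ be the lower and upper ends of a tunnel of $X$. The height of $f(\pi(a))$ is within $c+2$ of that of $a$. So this point lies on a strand over the same gap, and the lower tunnel end $a'$ on that strand satisfies \eqref{eq:ends}. Define $b'$ in the same way.

This assignment changes distances between ends by at most $3c+8<2M$. Hence $a'$ and $b'$ belong to the same tunnel, and distinct tunnels are assigned distinct tunnels.

For surjectivity, let $a''$ be a lower tunnel end in $Y$. Choose $x\in P$ with $d(f(x),a'')\le c+2$. By its height, $x$ is within $2c+2$ of a lower tunnel end $a$ over the same gap. Then $d(f(x),f(\pi(a)))\le3c+4$, and so $d(a',a'')\le5c+8<2M$. Thus $a'=a''$.

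\paragraph{Part (ii) of Lemma \ref{lem:iso}.}
Take $c=221$. Pair $x\in X'$ with $y\in Y'$ if $d(f(\pi(x)),y)\le c+2$. This is a correspondence between $X'$ and $Y'$ of distortion at most $3c+8=671$. By \eqref{eq:ends}, it pairs corresponding tunnel ends.

Extend it by pairing points of equal height in corresponding tunnels. Distances within a tunnel are preserved. If $x$ lies in a tunnel with ends $a,b$, and $z$ is not in its interior, then
\[
d(x,z)=\min\{d(x,a)+d(a,z),\;d(x,b)+d(b,z)\}.
\]
The same formula holds in $Y$, with the same distances to the two ends. Applying it once or twice shows that the extension does not increase the distortion. Hence $\delta^*\le336$.

\paragraph{Part (iii) of Lemma \ref{lem:iso}.}
Two net points at distance at most $52$ are within two hops. Indeed, a shortest path between them enters no tunnel, and we may apply $\pi$ to its midpoint. If $d(x,x')\le28$, then $d(f(x),f(x'))\le35$. If $d(y,y')\le28$, then lifts of $y$ and $y'$ are at distance at most $49$. This settles all cases except the edges that come from tunnels.

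For those, let $a,a'$ be corresponding ends. By \eqref{eq:ends} with $c=7$, the point $f(\pi(a))$ is within distance $11$ of $\pi(a')$. Consequently every lift of $\pi(a')$ is within distance $7+11+7=25$ of $\pi(a)$. Each of these takes one hop. So we need one hop at each end and one hop along the corresponding tunnel. \qed

\section{Proof of Theorem \ref{thm:good}}
\label{app:good}

A $7$-isometry satisfies {\sf (P1)} and {\sf (P3)} by definition, and {\sf (P2)} by Lemma \ref{lem:iso}(iii).

Now let $f$ be good. Since $p$ is a lift of $q$ and $H$ is connected, {\sf (P2)} shows that every point of $Q$ has a lift. It remains to bound the distortion. Any two points within seven hops lie in a common $Z_\nu$, so {\sf (P3)} applies to them. It also applies to $p$ and any other point.

\smallskip\noindent\emph{(Claim-1) Any two lifts $x,x'$ of a point $y$ are within one hop.}
Take a path $y=y_0,\dots,y_m=q$ in $H$. By {\sf (P2)} there are sequences $(x_i)$ and $(x_i')$ of lifts of the $y_i$, starting at $x$ and $x'$, with consecutive terms within three hops.

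We have $d(p,x_m)\le d(q,f(x_m))+7\le14$, and likewise for $x_m'$. So $x_m$ and $x_m'$ are within one hop. Suppose $x_{i+1}$ and $x_{i+1}'$ are within one hop. Then $x_i$ and $x_i'$ are within seven hops, and {\sf (P3)} gives
\[
d(x_i,x_i')\le d(f(x_i),f(x_i'))+7\le21 .
\]
So they are in fact within one hop. The claim follows by downward induction.

\smallskip\noindent\emph{(Claim-2) Let $x_0,\dots,x_m$ be points of $P$, with consecutive terms within three hops. There are indices $0=i_0\le\dots\le i_9=m$ such that each pair $x_{i_{j-1}},x_{i_j}$ lies in a common set $K_i$.}
Choose bags $B_{\nu_0}\ni x_0$ and $B_{\nu_9}\ni x_m$, and let $\nu_0,\dots,\nu_9$ be given by the shortcutting. Fill in the sequence to a walk in $G$, using at most three edges between consecutive terms.

Every walk from $B_{\nu_{j-1}}$ to $B_{\nu_9}$ meets $B_{\nu_j}$. So our walk visits these ten bags in order. For $0<j<9$, let $x_{i_j}$ be the last term of the sequence at or before the visit to $B_{\nu_j}$. Then $x_{i_j}\in Z_{\nu_j}$ for all $j$, which proves the claim.

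\smallskip
Let $x,x'\in P$. Apply Claim-2 to a shadow walk from $x$ to $x'$. By {\sf (P3)} and Lemma \ref{lem:net}(ii),
\[
d(f(x),f(x'))\le\sum_{j=1}^9\bigl(d(x_{i_{j-1}},x_{i_j})+7\bigr)\le d(x,x')+32+63 .
\]
For the other direction, take a shadow walk from $f(x)$ to $f(x')$ in $H$ and lift it by {\sf (P2)}, starting at $x$. By Claim-1, the last lift is within one hop of $x'$. Repeat the last term of the shadow walk and use $x'$ as its lift. We now have a shadow walk $(y_i)$ and lifts $(x_i)$ that run from $x$ to $x'$. Claim-2, {\sf (P3)} and the definition of a lift give
\[
d(x,x')\le\sum_{j=1}^9\bigl(d(y_{i_{j-1}},y_{i_j})+21\bigr)\le d(f(x),f(x'))+32+189 .
\]
The distortion is therefore at most $221$. \qed

\section{Proofs of Lemmas \ref{lem:conn} and \ref{lem:short}}
\label{app:trees}

\paragraph{Proof of Lemma \ref{lem:conn}.}
Whenever a bag is contained in an adjacent bag, contract the tree edge between them. This leaves at most $|P|$ nodes and no empty bags.

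Suppose a side $A$ of some tree edge has components $A_1,\dots,A_t$ with $t\ge2$. Replace the subtree on that side by $t$ copies. Intersect the bags of the $j$-th copy with $A_j$, and attach every copy to the other end of the tree edge. The result is again a tree decomposition.

Since $G$ is connected, the adhesion $S$ meets every $A_j$. The bag at the $A$-end of the tree edge contained $S$ and some point $v\notin S$. Choose $u\in S$ in a different component from $v$. After the change, $u$ and $v$ share no bag, and no new pair of points shares one. So we can alternate the two operations for at most $|P|^2$ rounds, after which all sides are connected. \qed

\paragraph{Proof of Lemma \ref{lem:short}.}
Let $b=1+\lceil\sqrt{\log_2N}\rceil$. In any rooted tree of depth at most $\lceil\log_2N\rceil$, say that $u$ \emph{sees} its ancestor $v$ if their depths differ by at most $b$, or if $b$ divides the depth of $v$. Here $v=u$ is allowed. This relation has three properties.
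\begin{itemize}
\item[(V1)] Each node sees $O(b)$ nodes.
\item[(V2)] If $u$ sees $v$, then so does every node between them.
\item[(V3)] For every ancestor $v$ of $u$, some node between them is seen by $u$ and sees $v$.
\end{itemize}
For (V3), take $u$ itself if it sees $v$. Otherwise take the highest node between them whose depth is divisible by $b$.

Partition $T$ into heavy paths, by joining each non-leaf node to a child with a largest subtree. The heavy paths form a rooted tree of depth at most $\log_2N$. If $\Pi'$ is a proper ancestor of $\Pi$ in that tree, let $e(\Pi',\Pi)$ be the lowest node of $\Pi'$ that is an ancestor in $T$ of the nodes of $\Pi$. Put
\[
E(\Pi)=\{e(\Pi',\Pi):\ \Pi\text{ sees }\Pi'\ne\Pi\}.
\]
For each $\Pi$, build a balanced binary tree of its subpaths, with root $\Pi$ and with the single nodes as leaves. For a subpath $I$ in this tree, let $N_{\Pi,I}$ consist of $E(\Pi)$, the end nodes of all subpaths seen by $I$, and the end nodes of the children of $I$. Form $T'$ from these binary trees by attaching the root for $\Pi$ below the leaf $\{u\}$, where $u$ is the parent in $T$ of the top node of $\Pi$.

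Each set $N_{\Pi,I}$ has size $O(b)$ by (V1), and it consists of ancestors of the bottom node of $\Pi$.

\smallskip\noindent\emph{This is a tree decomposition.}
An edge of a heavy path joins ends of the two children of some $I$. The edge above the top of $\Pi$ lies in $N_{\Pi,\Pi}$. Now fix a node $u$ on a heavy path $\Pi_0$. The subpaths that have $u$ as an end form a chain ending at $\{u\}$. By (V2), the sets containing $u$ in the binary tree of $\Pi_0$ form a subtree that includes $\{u\}$. The other sets containing $u$ are all those of the paths $\Pi$ with $u\in E(\Pi)$. By (V2) again, they are connected to $\{u\}$ through sets containing $u$.

\smallskip\noindent\emph{Nine steps suffice.}
A \emph{step} joins two nodes in a common set. Let $u\in\Pi$, and let $\Pi'$ be a proper ancestor of $\Pi$. If $\Pi$ sees $\Pi'$, one step leads from $u$ to $e(\Pi',\Pi)$. Otherwise (V3) gives a path $\Pi''$ strictly between them, and two steps lead from $u$ through $e(\Pi'',\Pi)$ to $e(\Pi',\Pi'')=e(\Pi',\Pi)$.

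Next let $u$ lie above $v$ on one heavy path. Let $I_1\ni u$ and $I_2\ni v$ be the children of the smallest subpath containing both. By (V3), $\{u\}$ sees some $J$ that sees $I_1$. Two steps lead from $u$ through the lower end of $J$ to the lower end of $I_1$. One step leads to the upper end of $I_2$, and two more lead to $v$ by symmetry.

Given any two nodes, move each to the heavy path of their lowest common ancestor, and then move along that path. This takes at most $2+5+2$ steps, and all intermediate nodes are in order on the path between the two nodes. \qed

\section{Proofs of Lemmas \ref{lem:sep} and \ref{lem:bag}}
\label{app:sep}

We use the following facts about important edge cuts \cite{Marx,CLL}; see \cite[Section 8.2]{CFK}. Let $y_0$ be a vertex of a graph, let $C$ be a vertex set not containing $y_0$, and let $m$ be an integer. There are at most $4^m$ important $(y_0,C)$-cuts of size at most $m$, and they can be listed in time $4^m$ times a polynomial. If a connected set $W\ni y_0$ is disjoint from $C$ and has at most $m$ outgoing edges, then one of these cuts leaves all of $W$ reachable from $y_0$.

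In particular, \emph{every edge from $W$ to $C$ belongs to one of the listed cuts}. Thus we can list at most $m4^m$ vertices of $C$ that include all neighbors in $C$ of all such sets $W$.

\paragraph{Proof of Lemma \ref{lem:sep}.}
Let $Z$ be the set of points within twelve hops of $S$, so that $|Z|\le w\Delta^{O(1)}$. We determine $f$ on $Z$ one point at a time, branching over a short list of values at each step.

For the analysis, fix a $7$-isometry $f$ with the given values at $a$ and $b$. Choose a lift $g(y)$ of each $y\in Q$. By Lemma \ref{lem:iso}(iii), if $y$ is within $j\ge1$ hops of $f(x)$, then $g(y)$ is within $3j$ hops of $x$.

\smallskip\noindent\emph{(Claim-1) The set $W_B$ of points within three hops of $f(B)$ is connected and has at most $m_0=|Z|\Delta(\Delta+1)$ outgoing edges. Moreover $g(W_B)\subseteq B\cup Z$.}
Connectivity follows from that of $G[B]$ and Lemma \ref{lem:iso}(iii). If $y$ is within four hops of $f(B)$, then $g(y)$ is within twelve hops of $B$. Every path from outside $B$ into $B$ meets $S$, so $g(y)\in B\cup Z$.

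Let $y\notin W_B$ be adjacent to $W_B$. It is within one hop of $f(g(y))$, so $g(y)\notin B$. Hence $g(y)\in Z$, and $y$ is within one hop of $f(Z)$. There are at most $|Z|(\Delta+1)$ such points $y$. This proves the claim. The same holds for the set $W_A$ defined from $A$.

\smallskip
Suppose that $f$ is known on a set $D$ with $\{a,b\}\subseteq D\subseteq Z\cup\{a,b\}$. Initially $D=\{a,b\}$. If $Z\not\subseteq D$, choose $u\in D$ and $s\in Z\setminus D$ to minimize $\ell=d(u,s)$. The algorithm can compute the set
\[
U=\{y\in Q:\ d(f(u),y)<\ell-14\ \text{ and }\ d(y,f(D))>7\}.
\]

\noindent\emph{(Claim-2) Every component of $H[U]$ is disjoint from $W_A$ or from $W_B$.}
Let $y\in U$. Then $d(u,g(y))\le d(f(u),y)+14<\ell$, so $g(y)\notin Z\setminus D$. Also $g(y)\notin D$, because $d(y,f(g(y)))\le7$. Thus $g(U)$ avoids $Z$.

Adjacent points of $U$ have lifts within three hops. Since these lifts avoid $Z$, they lie on the same side of $S$. So $g$ maps each component into $A\setminus Z$ or into $B\setminus Z$. Now apply Claim-1.

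\smallskip\noindent\emph{(Claim-3) Either $f(s)$ is within three hops of $f(D)$, or some component $C$ of $H[U]$ is within two hops of both $f(D)$ and $f(s)$.}
Take a shadow walk $(y_i)$ from $f(u)$ to $f(s)$. Let $j$ be the first index with $d(f(u),y_j)\ge\ell-14$. It exists because $d(f(u),f(s))\ge\ell-7$. By Lemma \ref{lem:net}(ii),
\[
d(y_j,f(s))\le(\ell+7)+4-(\ell-14)=25,
\]
so $y_j$ is within one hop of $f(s)$. If $j=0$, we are done.

Otherwise let $i<j$ be the last index with $d(y_i,f(D))\le7$. It exists because $y_0=f(u)$. If $i=j-1$, then $f(s)$ is within three hops of $f(D)$. If $i<j-1$, then $y_{i+1},\dots,y_{j-1}$ lie in one component of $H[U]$, and this component is as required.

\smallskip
In the first case of Claim-3, there are at most $|D|\Delta^{O(1)}$ possible values of $f(s)$. In the second case, there are at most $|D|\Delta^{O(1)}$ possible components $C$. We try all of them.

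Suppose the correct $C$ is disjoint from $W_B$. The point $s$ is within twelve hops of $B$, so $f(s)$ is within $36$ hops of $W_B$. There is therefore a walk from $W_B$ through $f(s)$ to $C$, with at most $38$ edges, that stays within $36$ hops of $f(s)$. Let $y^*$ be its first vertex in $C$, and add the earlier vertices to $W_B$.

The enlarged set is connected, contains $f(b)$, is disjoint from $C$, and is adjacent to $y^*$. It has at most $m=m_0+38\Delta$ outgoing edges. Thus $y^*$ is one of the at most $m4^m$ vertices obtained from the important $(f(b),C)$-cuts. The value $f(s)$ is within $36$ hops of $y^*$. If instead $C$ is disjoint from $W_A$, the same holds with $f(a)$ in place of $f(b)$. We try both.

Altogether we compute a list of at most $|D|\Delta^{O(1)}m4^m$ points that contains $f(s)$. The computation uses only the values of $f$ on $D$. We branch over this list and add $s$ to $D$. There are at most $|Z|$ steps, and $m\le w\Delta^{O(1)}$. So the number of branches is $2^{(w\Delta)^{O(1)}}$. \qed

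\paragraph{Proof of Lemma \ref{lem:bag}.}
If $\nu$ is the root, we know $f$ at $p\in B_\nu$. Otherwise apply Lemma \ref{lem:sep} to the two sides of the edge above $\nu$, with $a=v$ and $b=p$. This lists the possible values of $f$ on its adhesion, which is a nonempty subset of $B_\nu$.

Suppose $f$ is known on a nonempty proper subset of $B_\nu$. Take a path in $G$ with the fewest edges from this subset to the rest of $B_\nu$. Call its ends $u$ and $u'$, where $f(u)$ is known. Its interior avoids $B_\nu$. So either $u$ and $u'$ are adjacent, or both lie in the adhesion of one tree edge at $\nu$. In the first case, $f(u')$ is within three hops of $f(u)$. In the second case, apply Lemma \ref{lem:sep} to that tree edge, with $a=b=u$.

After at most $w$ such steps, $f$ is known on $B_\nu$. The image of each of the at most $w\Delta^{O(1)}$ points of $Z_\nu$ is within $21$ hops of $f(B_\nu)$. The product of all the numbers of choices is $2^{(w\Delta)^{O(1)}}$. \qed

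\section{Proof of Theorem \ref{thm:hard}}
\label{app:hard}

We start from a gap problem for linear equations, following the method of \cite{ABSS}.

\begin{lemma}\label{lem:linear}
Fix an integer $K\ge1$. Consider $0/1$ matrices $A$ with one to three ones in every row and column. It is NP-hard to distinguish the case that $Az=\mathbf1$ has a $0/1$ solution from the case that it has no integer solution with $\|z\|_\infty\le K$.
\end{lemma}

\begin{proof}
A Label Cover instance is a bipartite graph with parts $U,V$, label sets $\Sigma_U,\Sigma_V$, and a map $\rho_e:\Sigma_U\to\Sigma_V$ for each edge $e=uv$. A labeling satisfies $e$ if $\rho_e$ maps the label of $u$ to that of $v$. For suitable fixed label sets, it is NP-hard to distinguish satisfiable instances from those in which every labeling satisfies less than a $1/(2K)$ fraction of the edges \cite{ALMSS,Raz}.

For all $u\in U$, $v\in V$, $S\subseteq\Sigma_U$, edges $e=uv$ and labels $b\in\Sigma_V$, impose
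\[
\sum_ax_{u,a}=1,\qquad\sum_{b'}x_{v,b'}=1,\qquad y_{u,S}+\sum_{a\in S}x_{u,a}=1,\qquad
\sum_{a\in\rho_e^{-1}(b)}x_{u,a}+\sum_{b'\ne b}x_{v,b'}=1 .
\]
A satisfying labeling gives a $0/1$ solution.

Conversely, take an integer solution bounded by $K$. Apply the third equation to the positive and to the negative support of $(x_{u,a})_a$. It shows that the support has at most $(K+1)+(K-1)=2K$ elements. The second and fourth equations give $x_{v,b}=\sum_{a\in\rho_e^{-1}(b)}x_{u,a}$. Label each $v$ by some $b$ with $x_{v,b}\ne0$, and label each $u$ uniformly at random from its support. Each edge is then satisfied with probability at least $1/(2K)$.

To shorten an equation $z_1+\dots+z_t=1$, repeatedly replace it by $z_1+z_2+s=1$, $s+s'=1$ and $s'+z_3+\dots+z_t=1$. To reduce the occurrences of a variable, use one copy for each occurrence. Link consecutive copies $z,z'$ by $z+s=1$ and $s+z'=1$. All variables $s,s'$ here are new. Every $0/1$ solution of the old system extends to one of the new system, and every solution of the new system restricts to one of the old.
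\end{proof}

We may assume that $\Gamma$ is an integer. Put $K=7\Gamma$, $\Lambda=100\Gamma$ and $L=20\Lambda$. Take a system from Lemma \ref{lem:linear}, with variables $i=1,\dots,N$ and equations $j=1,\dots,N'$.

\paragraph{The construction.}
Begin with the square grid of spacing $L$ in the rectangle $[0,w_1]\times[0,w_2]$, where $w_1=N'L$ and $w_2=(N+1)L$.

Each occurrence $o=(i,j)$ of a variable in an equation has a \emph{track}. The track starts at $(0,iL)$ at time $0$ and moves at unit speed. It goes right to its \emph{turn} at $(jL,iL)$, and then goes up. It reaches $(jL,w_2)$ at a time that we call $t_o$.

Give the occurrences of each variable distinct \emph{slots} $\sigma_o\in\{1,2,3\}$. Let $\ell_o(t)=\min\{t,(2+\sigma_o)\Lambda\}$ until time $\Lambda$ after the turn. From then on, let $\ell_o$ increase at unit speed to $6\Lambda$ and stay there. Also put $s(t)=\max\{0,2\Lambda-|t-10\Lambda|\}$.

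For each $o$ and each integer $1\le t\le t_o$, attach a pendant path of length $\ell_o(t)$ at the position of the track at time $t$. We call this path a \emph{hair}, and its free end a \emph{tip}. Hairs of the same variable and the same time share their first $s(t)$ units. This makes sense because their positions agree when $s(t)>0$. The result is $X_0$.

Obtain $Y_0$ from $X_0$ by adding one \emph{extra hair} of length $6\Lambda$ at each point $(jL,w_2)$ with $j\ge1$. It belongs to equation $j$. Let $\Theta\ge\Gamma$ be a polynomially bounded integer that bounds both diameters. Finally, obtain $X$ and $Y$ by attaching \emph{antennas} of lengths $a_0=10\Theta$, $a_1=20\Theta$ and $a_2=40\Theta$ at the corners $(0,0)$, $(w_1,0)$ and $(0,w_2)$, respectively.

All lengths are polynomially bounded integers, so we can subdivide into unit edges. Both graphs are grids with trees attached, and hence planar. At most six hairs are attached at any point of the grid, so the maximum degree is at most $10$.

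\paragraph{A $0/1$ solution gives $\delta^*\le3$.}
For $e\ge0$, let $(o,t,e)$ denote the point of depth $\min\{e,\ell_o(t)\}$ on the hair of $o$ at time $t$. For $t=0$, this is the start of the track. For $t=t_o+1$, we use the extra hair of the equation of $o$.

Pair each point of the grid and of the antennas with itself. For $o=(i,j)$ and $0\le t\le t_o$, pair $(o,t,e)$ in $X$ with $(o,t+z_i,e)$ in $Y$. In each equation exactly one variable equals $1$. So each extra hair is used by exactly one track, and we obtain a correspondence.

Two hair points of depths $e,e'$ have distance
\[
e+e'+(\text{grid distance between their positions})-2\min\{e,e',s\}.
\]
Here $s=\infty$ for points of the same hair, $s=s(t)$ for different hairs of the same variable and the same time $t$, and $s=0$ otherwise. The correspondence preserves these three cases. It changes each depth, each position and each finite $s$ by at most $1$. So it changes this distance by at most $6$. Distances to the grid and to the antennas change by at most $2$.

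\paragraph{A correspondence $R$ with $\dis(R)\le\Gamma$ gives a bounded solution.}
This implication completes the proof, since it shows that $\delta^*\ge\Gamma/2$ in the negative case. We proceed in four steps.

\smallskip\noindent\emph{(Step 1) Coordinates.}
Let $u_k$ denote the free end of antenna $k$, in either graph. Let $v_k\in Y$ be a partner of $u_k\in X$, and let $\alpha_k=d(v_k,Y_0)$. For $\{k,l,m\}=\{0,1,2\}$, the quantity
\[
\tfrac12\bigl(d(v_k,v_l)+d(v_k,v_m)-d(v_l,v_m)\bigr)
\]
is at least $a_k-2\Gamma>0$, by comparison with $X$. So none of the three points lies on a shortest path between the other two, and no two lie on the same antenna. The quantity is then at most $\alpha_k+\Theta$. Hence $\alpha_k\ge a_k-3\Theta$. Considering $k=2,1,0$ in turn shows that $v_k$ lies on antenna $k$. The inequality $d(v_k,v_l)\ge d(u_k,u_l)-\Gamma$ now gives $d(v_k,u_k)\le\Gamma$.

On both graphs put $D_k=d(\cdot,u_k)-a_k$, and define
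\[
\xi=\tfrac12(D_0-D_1+w_1),\qquad\eta=\tfrac12(D_0-D_2+w_2),\qquad\zeta=\tfrac12(D_1+D_2-w_1-w_2).
\]
These functions are $1$-Lipschitz, and each differs by at most $2\Gamma$ between partners. Off the antennas, $(\xi,\eta)$ is the position in the grid and $\zeta$ is the depth. On the antennas, $\xi\le0$ or $\zeta=0$.

\smallskip\noindent\emph{(Step 2) Matching the tips.}
Give the extra hairs time $\infty$. Call a hair, or its tip, \emph{grown} if its time is at least $5\Lambda$. A grown hair has length at least $3\Lambda$ and is unshared beyond depth $2\Lambda$. So distinct grown tips are at least $2\Lambda$ apart.

Let $x$ be a tip with time at least $6\Lambda$, and let $y$ be a partner of $x$. Then $\xi(y)\ge5\Lambda$ and $\zeta(y)>2\Lambda$. So $y$ lies on the unshared part of a grown hair. Suppose this hair continued to a point $y'$ at distance $5\Gamma$ beyond $y$. A partner $x'$ of $y'$ is within $6\Gamma$ of $x$, so it lies on the hair of $x$ and $\zeta(x')\le\zeta(x)$. But $\zeta(x')\ge\zeta(y)+3\Gamma\ge\zeta(x)+\Gamma$, a contradiction. Hence $y$ is within $5\Gamma$ of a grown tip.

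Say that grown tips $x\in X$ and $y\in Y$ are \emph{matched} if $d(x,x_1)+d(y,y_1)\le5\Gamma$ for some $(x_1,y_1)\in R$. Matching changes distances by at most $11\Gamma<2\Lambda$, and coordinates by at most $7\Gamma$. It is therefore a partial bijection. By the previous paragraph, it covers all tips with time at least $6\Lambda$ in both graphs.

\smallskip\noindent\emph{(Step 3) Matched tips belong to the same equation.}
We check that grown tips of different equations differ by at least $\Lambda$ in some coordinate. Two tips before their turns have different rows or different slots. Two tips at or after their turns have different columns.

It remains to compare a tip at or after its turn with a tip before its turn. Suppose their $\eta$-coordinates differ by less than $\Lambda$. If they have the same variable, then the first tip still has the depth given by its slot, and the slots differ. If not, the first tip has reached a later row and has depth $6\Lambda$, while the second has depth at most $5\Lambda$.

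\smallskip\noindent\emph{(Step 4) Counting.}
Call a tip \emph{early} if its time is at most $10\Lambda$, and \emph{late} otherwise. A \emph{crossing} is a matched pair of one early and one late tip. In the region $\xi<L$, the time of a tip equals $\xi$. So both tips of a crossing have times within $7\Gamma$ of $10\Lambda$. They have the same row and the same equation, and hence the same track.

Let $z_o$ be the number of crossings on track $o$ whose tip in $X$ is early, minus the number whose tip in $X$ is late. Then $|z_o|\le7\Gamma$.

Let $o\ne o'$ be tracks of the same variable. Suppose a crossing on $o$ matches time $t$ in $X$ with time $t'$ in $Y$. The tip of $o'$ at time $t$ in $X$ is matched to a tip of $o'$ at some time $t''$. Write $\ell,\ell'$ for the depths of the two tracks, which are constant in this range of times. The two tips in $X$ have distance $\ell+\ell'-2s(t)\le\ell+\ell'-2\Lambda$. If $t''\ne t'$, the two tips in $Y$ have distance at least $\ell+\ell'$, which is impossible. So $t''=t'$. The tracks $o$ and $o'$ therefore have crossings at the same pairs of times, and $z_o$ depends only on the variable $i$. Call it $z_i$.

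Fix an equation $j$. All its late tips are matched, and by Step 3 they are matched to tips of equation $j$. It has exactly one more late tip in $Y$ than in $X$. Pairs of late tips contribute equally to the two counts, so the crossings account for the difference. This says that $\sum_iA_{ji}z_i=1$. Hence $z$ is an integer solution with $\|z\|_\infty\le7\Gamma=K$. \qed

\end{document}
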